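\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\hess}{\operatorname{hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{d{\rm v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\ii}{\sqrt{-1}\,}

\title[Position fields and tangent cones]{Position fields and tangent cones
under a lower Bakry-\'Emery Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C23; Secondary: 53C21, 53C55}
\keywords{Bakry-\'Emery Ricci curvature, tangent cone,
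almost K\"ahler-Ricci soliton}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of two theorems of Wang and Zhu on
noncollapsed limits under a lower Bakry-\'Emery Ricci bound: tangent cones are
metric cones, and limits of weak almost K\"ahler-Ricci solitons are regular
outside a set of real codimension four. Both proofs use vector fields whose
covariant derivative is close to the identity in $L^1$. The splitting theorem,
volume convergence and curvature estimates for level sets are not needed.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Cheeger and Colding developed in \cite{CC1}, \cite{CC2} a structure theory for
limits of manifolds with a lower Ricci bound. In the noncollapsed case it rests
on the following result.

\begin{theo}[\cite{CC2}]\label{thm-cc}
Let $Y$ be a pointed Gromov-Hausdorff limit of complete $m$-manifolds
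$(M_i,g_i;p_i)$ with $\Ric\ge-(m-1)\Lambda^2g_i$ and $\vol B_{p_i}(1)\ge v>0$.
Then every tangent cone of $Y$ is a metric cone over a space of diameter at
most $\pi$.
\end{theo}

The points of such a limit are sorted by the Euclidean factors of their tangent
cones.

\begin{defi}
A point of $Y$ is regular if all its tangent cones are isometric to $\R^m$. The
other points form the singular set $\Sing(Y)$. A point lies in $\Sing_k$ if
none of its tangent cones splits off $\R^{k+1}$ isometrically. For $k<0$ we set
$\Sing_k=\emptyset$.
\end{defi}

For K\"ahler manifolds with bounded Ricci curvature, Cheeger, Colding and Tian
\cite{CCT} proved that $\Sing(Y)=\Sing_{m-4}$; see also \cite{Ch}, and
\cite{TW} for almost K\"ahler-Einstein metrics. Wang and Zhu \cite{WZ} carried
these results over to the class $\mathcal M(A,\Lambda,v)$ of complete pointed
$m$-manifolds $(M,g;p)$ with a smooth function $f$ such that
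$$
\Ric+\hess f\ge-(m-1)\Lambda^2g,\qquad |\nabla f|\le A,\qquad
\vol B_p(1)\ge v>0 .
$$
Our aim is to give simpler proofs of their two main theorems. We assume $m\ge2$
throughout, the case $m=1$ being trivial.

\begin{theo}[{\cite[Theorem 4.3]{WZ}}]\label{thm-cone}
Every sequence in $\mathcal M(A,\Lambda,v)$ has a subsequence converging in the
pointed Gromov-Hausdorff topology. Every tangent cone, at every point of the
limit $Y$, is a metric cone over a compact length space of diameter at most
$\pi$.
\end{theo}

\begin{theo}[{cf. \cite[Theorem 0.4]{WZ}}]\label{thm-kahler}
Suppose in addition that the manifolds are K\"ahler, of real dimension $m=2n$,
and that
\begin{equation}\label{almost-soliton}
\int_{B_{p_i}(R)}|\Ric(g_i)+\hess f_i-g_i|\,\dv\to0
\quad\text{for every }R>0 .
\end{equation}
Then $\Sing(Y)=\Sing_{2n-4}$, and this set has Hausdorff dimension at most
$2n-4$. It is empty if $n=1$.
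\end{theo}

The weak almost K\"ahler-Ricci solitons of \cite[Definition 6.6]{WZ} have
$\nabla\nabla f_i=0$, so the tensor $\nabla\overline\nabla f_i$ used there is
the whole Hessian. When noncollapsed, they therefore satisfy our hypotheses. We
do not need $M_i$ to be Fano or $\nabla f_i$ to be holomorphic.

The proofs in \cite{WZ} rebuild the Cheeger-Colding theory in the weighted
setting, and Zhang and Zhu \cite{ZZ} do so for more general drifts. One can also
reach Theorem \ref{thm-cone} through the volume cone theorem of De Philippis
and Gigli \cite{DG}, which requires the calculus on RCD spaces. When
$\Delta f_i$ is bounded, the conformal change of Tian and Zhang \cite{TZh}
reduces it to Theorem \ref{thm-cc}.

We use none of these results. We work with \emph{position fields}, that is,
vector fields $Z$ with $\nabla Z$ close to $\Id$ in $L^1$. The argument has
three steps.
\begin{enumerate}
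\item Conical volume growth at a point $q$ gives a position field centered at
$q$. The cosine law is the solution of the equation $k'=k$ along its flow. This
replaces the triangle lemmas and the construction of a metric on a level set.
\item Conversely, every position field has a center with conical volume growth.
Position fields form an affine space, so the centers form a Euclidean space,
which is complex in the K\"ahler case. This replaces the splitting theorem and
the topological exclusion of half-spaces.
\item If that space has real codimension at most two, a holonomy computation
shows that the volume density is an integer. This needs neither volume
convergence nor estimates for second fundamental forms.
\end{enumerate}

Many ingredients are borrowed. The comparison lemma is essentially that of
\cite{WW}, \cite{ZZ}. The segment inequality, and the use of Bochner's formula
on an elliptic regularization of $r^2/2$, come from \cite{CC1}. A cut-off built
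from the regularization itself also appears in \cite{Cha}. Flows are combined
with integral Hessian bounds in \cite{CN}, \cite{KL}, \cite{Liu}, and a radial
flow is central to \cite{DG}. Linear functions are obtained from cone functions
with different centers in \cite{CJN}. The use of $J$ to produce new linear
functions and the slicing map of Section 5 are from \cite{CCT}. The holonomy
argument is a version of the differential character argument of \cite{Ch},
\cite{WZ}, and a section of the canonical bundle is combined with a cone
function in \cite{JL}. The dimension estimate is of Federer-Almgren type, as in
\cite{Wh}. The points we have not found in the literature are the converse in
step (2), and the vector-valued section in Lemma \ref{holonomy}, which handles
all components of a level curve at once.

The paper \cite{WZ} contains further results, among them a splitting theorem
and estimates under $L^p$ bounds on the full curvature tensor. We neither use
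nor reprove them.

Section 1 collects the comparison facts and Section 2 contains the only elliptic
estimate. Theorem \ref{thm-cone} is proved in Section 3. Section 4 describes the
set of centers, and Section 5 proves Theorem \ref{thm-kahler}.

\section{Comparison lemmas and volume cones}

All manifolds are complete and connected, and all integrals use the unweighted
Riemannian volume. We write
$\Delta^f=\Delta-\langle\nabla f,\nabla\cdot\rangle$, and $\omega_m$ for the
volume of the unit ball in $\R^m$. The minimal geodesic from $a$ to $b$, which
is unique for almost every pair, is denoted by $\gamma_{ab}:[0,1]\to M$. The
members of $\mathcal M(A,\Lambda,v)$ satisfy
\begin{equation}\label{be}
\Ric+\hess f\ge-\epsilon^2g,\qquad|\nabla f|\le\epsilon
\end{equation}
for a fixed $\epsilon>0$. Replacing $g$ by $s^{-2}g$ replaces $\epsilon$ by
$s\epsilon$.

\begin{lem}\label{comparison}
Assume \eqref{be}. Put $\kappa=(m+3)\epsilon$, and let $r=d(p,\cdot)$ for any
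$p\in M$.
\begin{itemize}
\item[i)] $\Delta^f(r^2/2)\le m+\kappa r$ in the sense of distributions.
\item[ii)] For $0<t\le1$, the map $b\mapsto\gamma_{pb}(t)$ is injective off the
cut locus of $p$, with Jacobian at least $t^me^{-\kappa(1-t)r(b)}$.
\item[iii)] The ratio $e^{-\kappa s}\vol B_p(s)/(\omega_ms^m)$ is nonincreasing
in $s$ and at most $1$.
\item[iv)] For every Borel function $\phi\ge0$,
$$
\int_{B_p(R)\times B_p(R)}\int_0^1\phi(\gamma_{ab}(t))\,dt
\le2^me^{\kappa R}\vol B_p(R)\int_{B_p(2R)}\phi .
$$
\end{itemize}
\end{lem}

\begin{proof}
Let $\gamma:[0,r]\to M$ be a unit speed minimal geodesic from $p$ ending off the
cut locus, and let $l=\min(r,1/\epsilon)$. Let $\varphi$ vanish on $[0,r-l]$
and increase linearly to $1$ on $[r-l,r]$. The second variation formula gives
$$
\Delta r\le\int_0^r\big((m-1)\varphi'^2-\varphi^2\Ric(\gamma',\gamma')\big)
\le\frac{m-1}{l}+\epsilon^2l+\int_0^r\varphi^2(f\circ\gamma)'' .
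$$
Integration by parts bounds the last integral by $2\epsilon$. Hence
$\Delta r\le(m-1)/r+(m+2)\epsilon$. As usual, integration in polar coordinates
extends this across the cut locus, which gives i). It also shows that the polar
volume density divided by $r^{m-1}e^{\kappa r}$ is nonincreasing. This gives
ii), and ii) gives iii). For iv), apply ii) with center $a$ when $t\ge1/2$ and
with center $b$ when $t\le1/2$.
\end{proof}

By iii) and Gromov's compactness theorem, a sequence in
$\mathcal M(A,\Lambda,v)$ has a subsequence which converges, together with its
volume measures, to a proper geodesic space $(Y,d,\nu;p_\infty)$. Statement
iii) passes to the limit. Thus the density
\begin{equation}\label{density}
\Theta(y)=\lim_{s\to0}\frac{\nu(B_y(s))}{\omega_ms^m}
=\sup_{s>0}\frac{e^{-\kappa s}\nu(B_y(s))}{\omega_ms^m}
\end{equation}
exists for every $y\in Y$. It lies in $(0,1]$, because $v>0$.

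\begin{defi}
A conical sequence of density $\Theta>0$ is a sequence $(M_i,g_i,f_i;p_i)$
satisfying \eqref{be} with $\epsilon_i\to0$, which converges with its volume
measures to a space $(X,d,\mu;o)$ such that
$\mu(B_o(s))=\Theta\omega_ms^m$ for all $s>0$. A point $q\in X$ is called a
vertex if $\mu(B_q(s))=\Theta\omega_ms^m$ for all $s>0$.
\end{defi}

For any $q\in X$ the ratio $\mu(B_q(s))/(\omega_ms^m)$ is nonincreasing and at
most $1$, and it tends to $\Theta$ as $s\to\infty$. Therefore
\begin{equation}\label{ratio}
\Theta\omega_ms^m\le\mu(B_q(s))\le\omega_ms^m\qquad(q\in X,\ s>0).
\end{equation}

\begin{lem}\label{blow-up}
Let $X$ be a tangent cone of $Y$ at $y$, taken along scales $s_k\to0$. After
passing to a subsequence of the scales, $X$ is the limit of a conical sequence
$(M_{i(k)},s_k^{-2}g_{i(k)})$ of density $\Theta(y)$. Here $i(k)$ is any
sequence which grows fast enough.
\end{lem}

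\begin{proof}
Along a subsequence, $s_k^{-m}\nu$ converges to a measure $\mu$ on $X$. By
\eqref{density}, $\mu(B_o(s))=\Theta(y)\omega_ms^m$. Choose base points in
$M_i$ converging to $y$ and take a diagonal sequence.
\end{proof}

From now on we fix a conical sequence and put $B(R)=B_{p_i}(R)$. Functions and
tensors are sequences indexed by $i$. We usually omit the index, we discard
finitely many terms when convenient, and constants $C$ do not depend on $i$. A
sequence is \emph{bounded} if it is uniformly bounded on each $B(R)$, and
locally uniform convergence means uniform convergence on each $B(R)$. We write
$$
S\approx T\quad\text{if}\quad\int_{B(R)}|S-T|\to0\ \text{ for every }R .
$$
The same notation is used on $M_i\times M_i$. The relation is preserved under
multiplication by bounded sequences. By \eqref{ratio}, balls of a fixed radius
with centers in $B(R)$ have volume bounded below.

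\begin{lem}\label{good-points}
If $G\approx0$ on $M_i\times M_i$, there are sets $\Omega_i\subset M_i$ with
$1_{\Omega_i}\approx1$ such that $G(a_i,\cdot)\approx0$ whenever
$a_i\in\Omega_i$. Every point of $X$ is a limit of points $a_i\in\Omega_i$.
\end{lem}

\begin{proof}
Choose $R_i\to\infty$ and positive $\delta_i\to0$ with
$\int_{B(R_i)\times B(R_i)}|G|\le\delta_i^2$. Let $\Omega_i$ be the set of
$a\in B(R_i)$ with $\int_{B(R_i)}|G(a,\cdot)|\le\delta_i$. Its complement in
$B(R_i)$ has volume at most $\delta_i$. The last claim follows from the lower
volume bound.
\end{proof}

\section{An $L^2$-estimate for the Hessian}

In this section we regularize the squared distance from a vertex. We solve a
resolvent equation on the whole manifold. There is then no boundary, and the
zeroth order term takes the place of both the Poincar\'e inequality and the
Cheng-Yau estimate. We recall Bochner's formula,
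\begin{equation}\label{bochner}
\tfrac12\Delta^f|\nabla h|^2=|\hess h|^2+\langle\nabla h,\nabla\Delta^fh\rangle
+(\Ric+\hess f)(\nabla h,\nabla h).
\end{equation}

\begin{prop}\label{hessian}
Let $q$ be a vertex, $q_i\to q$ and $r=d(q_i,\cdot)$. There are smooth functions
$h=h_q$ on $M_i$ such that
\begin{itemize}
\item[i)] $|\nabla h|\le C(1+r)$;
\item[ii)] $h-r^2/2\to0$ and $\Delta h\to m$ locally uniformly, and
$|\nabla h|\approx r$;
\item[iii)] $|\hess h-g|^2\approx0$, and hence $\hess h\approx g$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $\kappa\le1/4$. Put $u=r^2/2$. By Lemma \ref{comparison} i),
$m+\kappa r-\Delta^fu$ is a nonnegative measure. Testing it with
$\chi=(e^{-r/2}-\delta)_+$ and letting $\delta\to0$, we find that its integral
against $e^{-r/2}$ is
$$
\int\Big(m+\kappa r+\langle\nabla f,\nabla u\rangle-\frac r2\Big)e^{-r/2}\dv .
$$
The tails are uniformly small by Lemma \ref{comparison} iii). As $q$ is a
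vertex, these integrals converge to
$$
m\Theta\omega_m\int_0^\infty\Big(m-\frac s2\Big)e^{-s/2}s^{m-1}ds
=m\Theta\omega_m\int_0^\infty(s^me^{-s/2})'ds=0 .
$$
Thus the total variation of the measure $\Delta^fu-m$ satisfies
\begin{equation}\label{defect}
\int e^{-r/2}\,d|\Delta^fu-m|\to0 .
\end{equation}

Let $H$ be the Hilbert space of $W^{1,2}_{loc}$ functions with
$\|\phi\|^2=\int(\phi^2+|\nabla\phi|^2)e^{-r}<\infty$. The weak form of
$\int(h-\Delta^fh)\phi e^{-r}$ is
$$
\mathcal B(h,\phi)=\int\big(h\phi+\langle\nabla h,\nabla\phi\rangle
+\phi\langle\nabla h,\nabla f-\nabla r\rangle\big)e^{-r}.
$$
It is bounded on $H$, and $\mathcal B(\phi,\phi)\ge\frac14\|\phi\|^2$ because
$|\nabla f-\nabla r|\le3/2$. The Lax-Milgram theorem gives a solution of
\begin{equation}\label{resolvent}
h-\Delta^fh=u-m,\qquad\|h\|\le C .
\end{equation}
Since $u$ is locally Lipschitz, $h\in W^{3,p}_{loc}$ for all $p<\infty$. In
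particular $h$ is $C^2$, and \eqref{bochner} holds almost everywhere. It
suffices to prove i)--iii) for this $h$, since we may afterwards replace it by a
smooth function within $1/i$ in $C^2$.

i) By \eqref{bochner}, \eqref{resolvent} and
$|\nabla|\nabla h||\le|\hess h|$, on $\{\nabla h\ne0\}$ we have
$$
\Delta^f|\nabla h|\ge(1-\epsilon^2)|\nabla h|-r\ge\tfrac12|\nabla h|-r .
$$
Lemma \ref{comparison} i) gives $\Delta^f\sqrt{1+r^2}\le m+1$. Hence
$$
w=|\nabla h|-2\sqrt{1+r^2}-4(m+1)
$$
satisfies $\Delta^fw\ge w/2$ weakly in a neighborhood of $\{w\ge0\}$. Test this
with $\chi^2w_+$, where $\chi$ is as above:
\begin{align*}
\frac12\int\chi^2w_+^2
&\le\int\Big(-\chi^2|\nabla w_+|^2
+\chi w_+|\nabla w_+|\,(2|\nabla\chi|+\epsilon\chi)\Big)\\
&\le\int\Big(|\nabla\chi|+\frac{\epsilon\chi}2\Big)^2w_+^2
\le\frac{(1+\epsilon)^2}4\int w_+^2e^{-r}.
\end{align*}
The last integral is finite, and $(1+\epsilon)^2<2$. Letting $\delta\to0$ gives
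$w_+=0$.

ii) Put $\psi=h-u$, so that $\psi-\Delta^f\psi=\Delta^fu-m$. From i),
$\|h\|\le C$ and the lower volume bound we get $|\psi|\le C(1+r^2)$. Test the
equation with $\psi\chi^2$ and let $\delta\to0$. By \eqref{defect},
$$
\tfrac14\|\psi\|^2\le\mathcal B(\psi,\psi)
=\int\psi e^{-r}\,d(\Delta^fu-m)\to0 .
$$
So $\nabla\psi\approx0$ and $|\nabla h|\approx r$. The functions $\psi$ are
uniformly Lipschitz on each $B(R)$, so the lower volume bound gives $\psi\to0$
locally uniformly. Then $\Delta^fh=m+\psi$ tends to $m$ locally uniformly. By
i), so does $\Delta h$.

iii) Put $T=\hess h-g$ and $Q=\frac12|\nabla h|^2-h$. Then $Q\approx0$ and
$dQ=T(\nabla h,\cdot)$. Since $|\hess h|^2=|T|^2+2\Delta h-m$, formula
\eqref{bochner} gives
$$
\Delta Q\ge|T|^2+T(\nabla h,\nabla f)+(2\Delta h-m-\Delta^fh)
+\langle\nabla h,\nabla\psi\rangle-\epsilon^2|\nabla h|^2 .
$$
The second term on the right is at least
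$-\frac12|T|^2-\frac12\epsilon^2|\nabla h|^2$. Hence
$\frac12|T|^2\le\Delta Q+G$ with $G\approx0$.

Given $R$, fix a smooth function $\xi:\R\to[0,1]$ equal to $1$ on
$(-\infty,R^2]$ and to $0$ on $[3R^2/2,\infty)$. Let $\zeta=\xi(h)$ on
$B_{q_i}(2R)$. By i) and ii), for large $i$ the function $\zeta$ has compact
support in this ball, equals $1$ on $B_{q_i}(R)$, and has uniformly bounded
Laplacian. Therefore
\[
\frac12\int_{B_{q_i}(R)}|T|^2\le\int Q\Delta\zeta+\int\zeta G\to0 .\qedhere
\]
\end{proof}

\section{The metric cone structure}

By Lemma \ref{blow-up}, Theorem \ref{thm-cone} is a consequence of the following
statement, which we prove in this section.

\begin{theo}\label{cone}
The limit $X$ of a conical sequence is a metric cone with tip $o$ over a compact
length space of diameter at most $\pi$.
\end{theo}

From now on $r$ denotes the distance from $p_i$ in $M_i$, or from $o$ in $X$.

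\begin{defi}
A position field is a sequence of smooth vector fields $Z$ on $M_i$ such that
$$
|Z|\le C(1+r),\qquad\dive Z\to m\ \text{ locally uniformly},\qquad
\nabla Z\approx\Id .
$$
It is centered at $q\in X$ if $|Z|\approx d(q_i,\cdot)$ for points $q_i\to q$.
\end{defi}

By Proposition \ref{hessian}, $\nabla h_q$ is a position field centered at $q$
for each vertex $q$.

\begin{lem}\label{flow}
Let $Z$ be a position field and $\Phi_t$ its flow.
\begin{itemize}
\item[i)] If $P_{ab}$ is parallel transport along $\gamma_{ab}$, then
$Z(b)-P_{ab}Z(a)\approx\gamma_{ab}'(1)$.
\item[ii)] For $t$ in a bounded interval, $\Phi_t$ maps $B(R)$ into a ball
$B(R')$ with $R'$ independent of $i$, and its Jacobian tends to $e^{mt}$
uniformly on $B(R)$. In particular, composition with $\Phi_t$ preserves
$\approx$, uniformly for such $t$.
\item[iii)] If $\phi$ is locally Lipschitz and $Z\phi\approx\phi$, then
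$\phi\circ\Phi_t\approx e^t\phi$. The same holds on $M_i\times M_i$, with $Z$
and $\Phi_t$ acting in the second variable.
\end{itemize}
\end{lem}

\begin{proof}
The two sides of i) differ by at most
$d(a,b)\int_0^1|\nabla Z-\Id|(\gamma_{ab}(t))\,dt$, so Lemma \ref{comparison}
iv) applies. The growth bound makes the flow complete, with
$1+r\circ\Phi_t\le e^{C|t|}(1+r)$. Its Jacobian is
$\exp\int_0^t(\dive Z)\circ\Phi_s\,ds$. This proves ii). Finally, iii) follows
from ii) and the identity
$$
\phi\circ\Phi_t-e^t\phi=\int_0^te^{t-s}(Z\phi-\phi)\circ\Phi_s\,ds,
$$
which holds almost everywhere.
\end{proof}

On $M_i$ and on $X$ we put
$$
K(a,b)=\tfrac12\big(r(a)^2+r(b)^2-d(a,b)^2\big).
$$
In Euclidean space this is the inner product. In general we still have
\begin{equation}\label{polarization}
d(a,b)^2=K(a,a)-2K(a,b)+K(b,b),
\end{equation}
so a point $b$ is determined by the function $K(\cdot,b)$.

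\begin{lem}\label{dilation}
For $b\in X$ and $\lambda\ge0$ there is a unique point $\lambda b\in X$ with
$K(\cdot,\lambda b)=\lambda K(\cdot,b)$.
\end{lem}

\begin{proof}
For $\lambda=0$ take $o$. Let $\lambda=e^t$, $Z=\nabla h_o$ and
$$
k(a,b)=\tfrac12\big(|Z(a)|^2+|Z(b)|^2-d(a,b)^2\big)\approx K(a,b).
$$
The vector $\gamma'=\gamma_{ab}'(1)$ is the gradient in $b$ of $d(a,b)^2/2$.
Lemma \ref{flow} i) gives $|Z(a)|^2\approx|Z(b)-\gamma'|^2$. Hence, with $Z$
acting in the variable $b$,
$$
k\approx|Z(b)|^2-\langle Z(b),\gamma'\rangle
\approx\langle\nabla_ZZ,Z\rangle(b)-\langle Z(b),\gamma'\rangle=Zk .
$$
By Lemma \ref{flow} ii) and iii), $K(a,\Phi_tb)\approx e^tK(a,b)$.

Now fix $b\in X$. Lemma \ref{good-points} gives $b_i\to b$ with
$K(\cdot,\Phi_tb_i)\approx e^tK(\cdot,b_i)$. A subsequence of $\Phi_tb_i$
converges to some $b'\in X$. Then $K(\cdot,b')=e^tK(\cdot,b)$ holds
$\mu$-almost everywhere. It holds everywhere because $\mu$ has full support.
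\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Let $X_1=\{r=1\}\subset X$, and set $\angle(a,b)=\arccos K(a,b)\in[0,\pi]$ for
$a,b\in X_1$. By Lemma \ref{dilation} and the symmetry of $K$, we have
$K(sa,tb)=stK(a,b)$ on $X$. So every point other than $o$ is uniquely of the
form $sa$ with $s>0$ and $a\in X_1$, and \eqref{polarization} becomes
\begin{equation}\label{cosine}
d(sa,tb)^2=s^2+t^2-2st\cos\angle(a,b)\qquad(a,b\in X_1).
\end{equation}
It remains to show that $\angle$ is a length metric on the compact set $X_1$.

For the triangle inequality we may assume $\angle(a,b)+\angle(b,c)<\pi$. Draw
unit vectors $\bar a,\bar b,\bar c$ in the plane with these consecutive angles.
The segment from $\bar a$ to $\bar c$ contains a point $t\bar b$ with $t>0$. By
\eqref{cosine}, $d(a,c)\le d(a,tb)+d(tb,c)=|\bar a-\bar c|$. Thus
$\angle(a,c)\le\angle(a,b)+\angle(b,c)$.

Suppose that $\theta=\angle(a,c)<\pi$, and let $tb$ be a midpoint of $a$ and $c$
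in $X$. Its distance from $a$ is $\sin(\theta/2)<1$. By \eqref{cosine} this
forces $\angle(a,b)<\pi/2$ and $\sin\angle(a,b)\le\sin(\theta/2)$. The same
holds for $c$, so $b$ is a midpoint of $a$ and $c$ in $(X_1,\angle)$. If such
pairs $(a,c)$ are dense, then by compactness all pairs have midpoints, and we
are done.

Otherwise $\angle=\pi$ in a neighborhood of some pair $(a,c)$. We observe that
when $\angle(a,c)=\pi$, every minimal geodesic from $sa$ to $s'c$ passes through
$o$. Indeed, a path avoiding $o$ contains a point $tb$ with $t>0$ and
$\angle(a,b)=\pi/2$. Then $\angle(b,c)\ge\pi/2$, and the path is longer than
$s+s'$ by \eqref{cosine}. Hence there is $\delta_0\in(0,1/4)$ such that all
minimal geodesics from $B_a(2\delta_0)$ to $B_c(2\delta_0)$ pass through $o$.

Let $a_i\to a$, $c_i\to c$ and $0<\delta<1/4$. For large $i$, every minimal
geodesic from $B_{a_i}(\delta_0)$ to $B_{c_i}(\delta_0)$ meets $B(\delta)$. Its
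length is at most $3$, so it spends parameter time at least $\delta/3$ in
$B(2\delta)$. Lemma \ref{comparison} iv) with $\phi=1_{B(2\delta)}$ now gives
$\delta\le C\delta^m$, with $C$ independent of $\delta$. Since $m\ge2$, this
fails for small $\delta$.
\end{proof}

\section{Structure of the vertex set I: Riemannian metrics}

In this section we describe the set $\V\subset X$ of all vertices.

\begin{prop}\label{vertices}
The set $\V$ is isometric to a Euclidean space. If $X$ splits off $\R^k$
isometrically, then $\dim\V\ge k$. If $\Theta=1$, then $X$ is isometric to
$\R^m$.
\end{prop}

The proof identifies vertices with position fields, by means of the next lemma.

\begin{lem}\label{center}
{\rm i)} If position fields $Z,Z'$ are centered at $q,q'$, then
$|Z-Z'|\approx d(q,q')$.

{\rm ii)} Every position field is centered at a vertex, after passing to a
subsequence.
\end{lem}

\begin{proof}
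i) Lemma \ref{flow} i) gives $|Z-Z'|(b)\approx|Z-Z'|(a)$. Apply Lemma
\ref{good-points} to
$$
\big||Z-Z'|(b)-|Z-Z'|(a)\big|+\big||Z(a)|-d(q_i,a)\big|
+\big||Z'(a)|-d(q_i',a)\big| .
$$
We obtain $a_i\to q$ with $|Z(a_i)|\to0$, $|Z'(a_i)|\to d(q,q')$ and
$|Z-Z'|\approx|Z-Z'|(a_i)$. The claim follows.

ii) Since $\nabla Z\approx\Id$, we have $Z|Z|\approx|Z|$. By Lemma \ref{flow}
iii),
\begin{equation}\label{scaling}
|Z|\circ\Phi_t\approx e^t|Z| .
\end{equation}
By Lemma \ref{flow} i), there is $G\approx0$ with
\begin{equation}\label{near-center}
\big||Z(b)|-d(a,b)\big|\le|Z(a)|+G(a,b).
\end{equation}
Let $\Omega_i$ be the sets given by Lemma \ref{good-points} for $G$. For fixed
$t$, the sets $\Phi_t(B(1))$ lie in a ball of fixed radius and have volume
bounded below. By \eqref{scaling}, $|Z|\le Ce^t$ on them outside subsets whose
volume tends to $0$, where $C$ does not depend on $t$. Taking $t$ very negative,
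we see that $\inf_{\Omega_i}|Z|\to0$.

Choose $q_i\in\Omega_i$ with $|Z(q_i)|\to0$. Then $|Z|\approx d(q_i,\cdot)$ by
\eqref{near-center}. Since $|Z|$ is bounded on $B(1)$, the distances $r(q_i)$
are bounded, and a subsequence of $q_i$ converges to a point $q$.

By \eqref{scaling}, for $s'>s$ the map $\Phi_t$ sends $B_{q_i}(s)$ into
$B_{q_i}(e^ts')$, apart from a set whose volume tends to $0$. Its Jacobian
tends to $e^{mt}$, so
$$
\mu(B_q(s))\le e^{-mt}\mu\big(\overline{B_q(e^ts')}\big).
$$
Letting $t\to\infty$ and then $s'\to s$ gives
$\mu(B_q(s))\le\Theta\omega_ms^m$. By \eqref{ratio}, $q$ is a vertex.
\end{proof}

From now on $Z=\nabla h_o$. For $q\in\V$ put
$$
x_q=h_o-h_q+\tfrac12d(o,q)^2 .
$$
These functions converge locally uniformly to $K(q,\cdot)$. Proposition
\ref{hessian}, Lemma \ref{center} i) and polarization give
\begin{equation}\label{linear}
\hess x_q\approx0,\qquad
\langle\nabla x_q,\nabla x_{q'}\rangle\approx K(q,q'),\qquad
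\langle Z,\nabla x_q\rangle\approx x_q .
\end{equation}
Let $W$ be the real vector space spanned by the sequences $\nabla x_q$, modulo
$\approx$. For $V,V'\in W$ there is a constant $c$ with
$\langle V,V'\rangle\approx c$. This constant defines an inner product on $W$.
The inner product space $W$ does not change when we pass to a subsequence.

\begin{proof}[Proof of Proposition \ref{vertices}]
By Lemma \ref{center} i), the map $q\mapsto\nabla x_q$ embeds $\V$
isometrically in $W$. If $V\in W$, then $Z-V$ is a position field. By Lemma
\ref{center}, along a subsequence $Z-V\approx\nabla h_q$ for some vertex $q$,
that is, $V\approx\nabla x_q$. So the embedding is onto. As bounded subsets of
$X$ are totally bounded, $W$ has finite dimension.

Suppose $X=\R^k\times X'$ and $o=(0,o')$. Let $q^\pm=(\pm z,o')$ with
$z\in\R^k$. Any midpoint of $q^-$ and a point of $\overline{B_{q^+}(s)}$ lies in
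$\overline{B_o(s/2)}$. Apply Lemma \ref{comparison} ii) with $t=1/2$ and with
centers converging to $q^-$. Limits of midpoints are midpoints, so
$$
\mu(B_{q^+}(s))\le2^m\mu\big(\overline{B_o(s/2)}\big)=\Theta\omega_ms^m .
$$
By \eqref{ratio}, $\R^k\times\{o'\}\subset\V$.

If $\Theta=1$, then \eqref{ratio} shows that $X=\V$. This Euclidean space
carries a measure giving mass $\omega_ms^m$ to every ball of radius $s$, so its
dimension is $m$.
\end{proof}

\section{Structure of the vertex set II: K\"ahler metrics}

In this section the conical sequence consists of K\"ahler manifolds
$(M_i,g_i,J)$ of real dimension $m=2n$. We deduce Theorem \ref{thm-kahler} from
the following result.

\begin{prop}\label{integer}
If $\Ric+\hess f\approx0$ and $\dim\V\ge m-3$, then $\Theta=1$.
\end{prop}

We keep these hypotheses until the proposition is proved. For $q\in\V$, the field
$J\nabla x_q$ is divergence free and $\nabla(J\nabla x_q)\approx0$. So
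$Z-J\nabla x_q$ is a position field, and Lemma \ref{center} shows that
$J\nabla x_q\in W$ along a subsequence. Applying this to a basis, we may assume
that $W$ is $J$-invariant. Its dimension is then even, and hence at least $m-2$.

We can therefore choose $x_1,\dots,x_{m-2}$ among the functions $x_q$ so that
the bounded fields $E_a=\nabla x_a$ satisfy
\begin{equation}\label{frame}
\langle E_a,E_b\rangle\approx\delta_{ab},\quad E_{2j}\approx JE_{2j-1},\quad
\nabla E_a\approx0,\quad\langle Z,E_a\rangle\approx x_a .
\end{equation}
For $n=1$ this list is empty. Put $x=(x_1,\dots,x_{m-2})$ and
$$
w=2h_o-|x|^2,\qquad N=\tfrac12\nabla w=Z-\sum x_aE_a .
$$
From \eqref{frame} we obtain
\begin{equation}\label{normal}
|N|^2\approx w,\qquad\langle N,E_a\rangle\approx0,\qquad
\nabla N\approx\Id-\sum dx_a\otimes E_a .
\end{equation}
The maps $(x,w)$ converge locally uniformly to a map
$X\to\R^{m-2}\times[0,\infty)$. The limit satisfies $|x|^2+w=r^2$, so it is
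proper.

\begin{lem}\label{push-forward}
The push-forward $\lambda$ of $\mu$ under this map is $\pi\Theta$ times Lebesgue
measure on $\R^{m-2}\times[0,\infty)$.
\end{lem}

\begin{proof}
Let $\phi\in C_c^\infty(\R^{m-1})$. For a large fixed $R$ and large $i$, the
restriction of $\phi(x,w)$ to $B(R)$ has compact support. By \eqref{frame} and
\eqref{normal},
$$
\dive(\phi E_a)\approx\partial_a\phi,\qquad
\dive(\phi N)\approx2\phi+2w\partial_w\phi=2\partial_w(w\phi).
$$
Integrating and passing to the limit, we get $\partial_a\lambda=0$ and
$w\,\partial_w\lambda=0$ as distributions on $\R^{m-1}$. Thus
$\lambda=dx\otimes\lambda_1$, where $\lambda_1$ is supported in $[0,\infty)$
and $\lambda_1'=c\delta_0$. So $\lambda$ is $c$ times Lebesgue measure on the
half-space. The set $\{w>0,\ |x|^2+w<1\}$ has Lebesgue measure $\omega_m/\pi$,
while $\mu(B_o(1))=\Theta\omega_m$. Hence $c=\pi\Theta$.
\end{proof}

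We now work inside the ball $B=B(m+2)$. For large $i$, its subset
$\{\max|x_a|\le1,\ w\le4\}$ is compact, since $2h_o\le m+2$ there. Where $w>0$
put $s=\sqrt w$, and let
$$
F=(x,s),\qquad D=(0,1)^{m-2}\times(1,2),\qquad U=F^{-1}(D)\cap B .
$$
The map $F:U\to D$ is proper and has bounded differential. On $U$ define
$$
E=E_{m-1}=\nabla s=N/s,\qquad\alpha=s^{-1}\langle JE,\cdot\rangle .
$$
In the model $\mathbb C^{n-1}\times C(S^1)$, the form $\alpha$ is the angle
form.

For tensors defined on $U$, the relation $\approx$ refers to $L^1(U)$. By
\eqref{frame} and \eqref{normal}, the Gram matrix of the $m$ bounded fields
$E_1,\dots,E_{m-2},E,JE$ is $\approx$ the identity matrix. Hence
$\Id\approx\sum dx_a\otimes E_a+ds\otimes E+s\alpha\otimes JE$. Inserting this
in \eqref{normal} gives
\begin{equation}\label{rotation}
\nabla E=s^{-1}(\nabla N-ds\otimes E)\approx\alpha\otimes JE .
\end{equation}
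Thus $\nabla(JE)\approx-\alpha\otimes E$ and $d(s\alpha)\approx ds\wedge\alpha$.
With the complex orientation, we conclude that
\begin{equation}\label{angle-form}
d\alpha\approx0,\qquad
dF_1\wedge\dots\wedge dF_{m-1}\wedge\alpha\approx s^{-1}\dv .
\end{equation}

By Sard's theorem, for almost every $y=(z,c)\in D$ the point $y$ is a regular
value of $F$ and $z$ is a regular value of $x$. Then
$\Sigma_y=\{x=z,\ w\le c^2\}\cap B$ is a compact oriented surface. Its boundary
$\Gamma_y=F^{-1}(y)\cap B$ is a finite, possibly empty, union of circles. We
choose the orientation so that the total angle
$$
\ell(y)=\int_{\Gamma_y}\alpha
$$
satisfies the coarea formula in the form
\begin{equation}\label{coarea}
\int_D\phi\,\ell\,dy=\int_U\phi(F)\,dF_1\wedge\dots\wedge dF_{m-1}\wedge\alpha
\end{equation}
for bounded continuous $\phi$. We compute $\ell$ in two ways.

\begin{lem}\label{angle}
$\ell\to2\pi\Theta$ in $L^1(D)$.
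\end{lem}

\begin{proof}
By \eqref{coarea}, \eqref{angle-form} and Lemma \ref{push-forward},
$$
\int_D\ell\,dy=\int_Us^{-1}\dv+o(1)\to2\pi\Theta .
$$
For $\phi\in C_c^\infty(D)$, Stokes' theorem and \eqref{coarea} give
$$
\Big|\int_D\ell\,\partial_a\phi\,dy\Big|
=\Big|\int_U\phi(F)\bigwedge_{b\ne a}dF_b\wedge d\alpha\Big|
\le C\sup|\phi|\int_U|d\alpha| .
$$
So the total variation of $\ell$ on the unit cube $D$ tends to $0$. By the
Euclidean Poincar\'e inequality, $\ell$ minus its mean tends to $0$ in
$L^1(D)$.
\end{proof}

\begin{lem}\label{holonomy}
$e^{\ii\ell}\to1$ in $L^1(D)$.
\end{lem}

\begin{proof}
On the line bundle $L=\Lambda^nT^{1,0}M_i$ over $U$, consider the unitary
connection $\nabla'=\nabla-\ii\alpha$. Let $\tau(y)\in S^1$ be the product of
its holonomies around the components of $\Gamma_y$. The Levi-Civita connection
on $L$ is defined over all of $\Sigma_y$ and has curvature $-\ii\rho$, where
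$\rho=\Ric(J\cdot,\cdot)$. Therefore
\begin{equation}\label{holonomy-formula}
\tau(y)=\exp\Big(\ii\ell(y)+\ii\int_{\Sigma_y}\rho\Big).
\end{equation}
It suffices to show that $\int_{\Sigma_y}\rho\to0$ and $\tau\to1$ in $L^1(D)$.

Let $\eta=\frac12\langle J\nabla f,\cdot\rangle$. Then
$\rho+d\eta=S(J\cdot,\cdot)$, where $S$ is the $J$-invariant part of
$\Ric+\hess f$. Also
$\int_{\Sigma_y}\rho=\int_{\Sigma_y}(\rho+d\eta)-\int_{\Gamma_y}\eta$. The
coarea formula for $x$ and for $F$ gives
$$
\int_D\Big|\int_{\Sigma_y}\rho\Big|\,dy
\le C\int_B\big(|\Ric+\hess f|+|\nabla f|\big)\to0 .
$$

To estimate $\tau$, for each $I=\{a_1<\dots<a_n\}\subset\{1,\dots,m-1\}$ put
$$
\sigma_I=E_{a_1}^{1,0}\wedge\dots\wedge E_{a_n}^{1,0}.
$$
We regard $\sigma=(\sigma_I)_I$ as one section of a direct sum of copies of
$L$. It has two properties:
\begin{equation}\label{section}
\nabla'\sigma\approx0,\qquad\Jac F\le C|\sigma|\ \text{ everywhere on }U .
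\end{equation}
If $m-1\in I$, then $\nabla\sigma_I\approx\ii\alpha\otimes\sigma_I$ by
\eqref{frame} and \eqref{rotation}. Otherwise $I$ contains one of the $n-1$
pairs $\{2j-1,2j\}$, and \eqref{frame} gives $\sigma_I\approx0$ and
$\nabla\sigma_I\approx0$. This proves the first property. For the second,
substitute $E_a=E_a^{1,0}+E_a^{0,1}$ in
$\Jac F=|E_1\wedge\dots\wedge E_{2n-1}|$ and expand. Each term has $n$ factors
of the same type. Their product is some $\sigma_I$ or its conjugate, and the
remaining factors are bounded.

In particular $\sigma$ does not vanish on $\Gamma_y$ when $y$ is a regular
value. Let $\gamma$ be a component of $\Gamma_y$, with holonomy $\tau_\gamma$.
In a $\nabla'$-parallel unit frame of $L$ along $\gamma$, the section
$\sigma/|\sigma|$ becomes a path in a unit sphere, whose end point is
$\tau_\gamma^{-1}$ times its initial point. Its speed is at most
$|\nabla'\sigma|/|\sigma|$, so
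$|\tau_\gamma-1|\le\int_\gamma|\nabla'\sigma|/|\sigma|$. Moreover
$|\tau-1|\le\sum_\gamma|\tau_\gamma-1|$. By the coarea formula and
\eqref{section},
\[
\int_D|\tau-1|\,dy
\le\int_{U\cap\{\sigma\ne0\}}\frac{|\nabla'\sigma|}{|\sigma|}\Jac F
\le C\int_U|\nabla'\sigma|\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{integer}]
Lemmas \ref{angle} and \ref{holonomy} give $e^{2\pi\ii\Theta}=1$. Since
$0<\Theta\le1$, it follows that $\Theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-kahler}]
Let $X$ be a tangent cone at $y\in Y$, taken along scales $s_k$, and put
$R_0=d(y,p_\infty)+1$. By \eqref{almost-soliton}, we can choose $i=i(k)$ in Lemma
\ref{blow-up} so large that
$$
s_k^{2-m}\int_{B_{p_i}(R_0)}|\Ric(g_i)+\hess f_i-g_i|\,\dv\le1/k .
$$
In the metric $s_k^{-2}g_i$, the integral of $|\Ric+\hess f|$ over a ball of
fixed radius about the base point is then at most $1/k+Cs_k^2$ for large $k$.
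So $\Ric+\hess f\approx0$ along this conical sequence.

If $\Theta(y)=1$, then $X=\R^m$ by Proposition \ref{vertices}. If
$\Theta(y)<1$, then $\dim\V\le m-4$ by Proposition \ref{integer}. In that case
$m\ge4$, and $X$ does not split off $\R^{m-3}$, again by Proposition
\ref{vertices}. As $X$ was arbitrary,
$$
\Sing(Y)=\{\Theta<1\}=\Sing_{m-4}.
$$

It remains to bound the dimension when $m\ge4$. Let $\mathcal H^t_\infty$ denote
Hausdorff content. We use the standard density theorem \cite[2.10.19]{Fe}: for
any subset $A$ of a separable metric space and $\mathcal H^t$-almost every
$y\in A$,
\begin{equation}\label{upper-density}
\limsup_{s\to0}s^{-t}\,\mathcal H^t_\infty(A\cap B_y(s))>c_t,
\end{equation}
where $c_t>0$ depends only on $t$.

Suppose that $\mathcal H^t(\Sing(Y))>0$ for some $t>m-4$. Put
$A_\theta=\{\Theta<\theta\}$. There is a singular point $y$ at which
\eqref{upper-density} holds for $A_\theta$, for every rational
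$\theta>\Theta(y)$. Choose rational $\theta_k\downarrow\Theta(y)$ and scales
$s_k\to0$ with
\begin{equation}\label{content}
\mathcal H^t_\infty(A_{\theta_k}\cap B_y(s_k))\ge c_ts_k^t .
\end{equation}
Along a subsequence, the rescaled spaces converge to a tangent cone $(X,\mu)$,
and the closures of the sets in \eqref{content} converge to a compact set
$A_\infty\subset X$.

If $q\in A_\infty$ is the limit of $q_k\in A_{\theta_k}$, then \eqref{density}
gives
$$
\nu(B_{q_k}(ss_k))\le\theta_ke^{\kappa ss_k}\omega_m(ss_k)^m .
$$
Hence $\mu(B_q(s))\le\Theta(y)\omega_ms^m$ for all $s$, and $q$ is a vertex. So
$A_\infty$ is a compact subset of a Euclidean space of dimension at most
$m-4<t$. It can be covered by finitely many open balls whose radii have
arbitrarily small sum of $t$-th powers. For large $k$, balls of twice these
radii cover the rescaled sets in \eqref{content}. This contradicts
\eqref{content}.
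\end{proof}

\end{document}
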